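\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{introdefn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
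\newcommand{\Biext}{\mathrm{Biext}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uExt}{\underline{\mathrm{Ext}}}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\li}{\mathrm{Lie}\,}
\newcommand{\spec}{\mathrm{Spec}\,}
\newcommand{\ot}{\otimes^{\mathbb{L}}}

\begin{document}

\title[The Tate conjecture for multilinear morphisms]
{The Tate conjecture for multilinear morphisms between 1-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a scheme of finite type over $\ZZ$ or over a finitely generated field. If $S_{\QQ}$ is reduced, we prove the integral Tate conjecture for multilinear morphisms between 1-motives over $S$, in any number of variables and at every prime, invertible on $S$ or not. Modulo $m$, the defect is killed by an integer independent of $m$. For general $S$ we give a condition on the prime which is sufficient and, if $S$ is affine, necessary. We deduce the comparison with variations of mixed Hodge structures over reduced complex bases.
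\end{abstract}

\maketitle

\section*{Introduction}

Let $M_1,\dots,M_n$ and $M$ be 1-motives over a noetherian scheme $S$. In~\cite{B1} Bertolin defines the bilinear morphisms from $M_1\times M_2$ to $M$ as the isomorphism classes of biextensions of $(M_1,M_2)$ by $M$. Her main results identify them with morphisms of realizations in two cases:
\begin{itemize}
\item over $\CC$, with the morphisms $\T_{\h}(M_1)\otimes\T_{\h}(M_2)\to\T_{\h}(M)$ of mixed Hodge structures (\cite{B1} Theorem 4.1.3);
\item over a subfield of $\CC$ and up to isogeny, with the morphisms of mixed realizations, that is, with compatible families of Betti, de Rham and $\ell$-adic morphisms for all $\ell$ (\cite{B1} Theorem 4.5.1).
\end{itemize}
She expects similar statements over schemes of finite type over $\CC$ and over $\QQ$. We show here that over a finitely generated base, in any characteristic, \emph{the realization at a single prime is enough}. The result is integral, it holds for every $n$, and the base may be singular and non-reduced.

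We place the lattice of a 1-motive in degree $0$, and we regard a 1-motive with its weight filtration as an object of the filtered derived category $\DF(S)$ of fppf sheaves. The group of multilinear morphisms is
\[\Hom(M_1,\dots,M_n;M)=\Hom_{\DF(S)}(M_1\ot\cdots\ot M_n,M).\]
For $n=1$ this is the usual group of morphisms, and for $n=2$ it is the group of~\cite{B1} (Proposition~\ref{comparison}). To a 1-motive $M$ and an integer $m\geq1$ is attached a finite locally free group scheme ${}_mM$. We write $\T_\ell(M)$ for the projective system $({}_{\ell^r}M)_r$: it is the $\ell$-adic realization if $\ell$ is invertible on $S$, and it is equivalent to the Barsotti--Tate group of $M$ in general. There are realization maps
\begin{align*}
\rho_m&:\Hom(M_1,\dots,M_n;M)\otimes\ZZ/m\longrightarrow\Hom({}_mM_1,\dots,{}_mM_n;{}_mM),\\
\rho_{\ell^\infty}&:\Hom(M_1,\dots,M_n;M)\otimes\ZZ_\ell\longrightarrow\Hom(\T_\ell(M_1),\dots,\T_\ell(M_n);\T_\ell(M)).
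\end{align*}
The first target is the group of all multilinear morphisms of $S$-group schemes, with no condition on weights. The second is the projective limit of the first for $m=\ell^r$.

\begin{introdefn}
A scheme $S$ is \textbf{arithmetic} if it is of finite type over $\ZZ$ or over a finitely generated field. Let $\cN$ be its nilradical. A prime $\ell$ is \textbf{good} for $S$ if every associated point of the coherent sheaf $\cN\otimes\ZZ_\ell$ on $S\times\spec\ZZ_\ell$ specializes to a point of characteristic $\ell$. A positive integer is good if all its prime factors are good.
\end{introdefn}

\emph{All primes are good if $S_\QQ$ is reduced}, for instance if $S$ is reduced or of positive characteristic. For any $S$ of finite type over $\ZZ$, all but finitely many primes are good (Lemma~\ref{good}).

\begin{mainthm}
Let $S$ be an arithmetic scheme and let $n\geq1$.
\begin{enumerate}
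\item Given 1-motives $M_1,\dots,M_n,M$ over $S$, there is an integer $c\geq1$ such that, for every good integer $m$, the map $\rho_m$ is injective and its cokernel is killed by $c$.
\item For every good prime $\ell$, the map $\rho_{\ell^\infty}$ is an isomorphism.
\item If $S$ is affine and $\ell$ is not good, there are 1-motives $M_1,\dots,M_n,M$ over $S$ for which $\rho_{\ell^\infty}$ is not surjective.
\end{enumerate}
\end{mainthm}

Thus for affine $S$ we know exactly at which primes the Tate conjecture holds. For non-affine $S$ the condition is only sufficient (Remark~\ref{sharp}). We also obtain the following results.
\begin{itemize}
\item Over a reduced scheme of finite type over $\CC$, the multilinear morphisms are the multilinear morphisms of variations of mixed Hodge structures. Over a connected reduced scheme of finite type over a finitely generated subfield of $\CC$, they are the multilinear maps of Betti lattices at one point which commute with the $\ell$-adic monodromy for one $\ell$ (Theorem~\ref{charzero}). For reduced bases, this proves the first expectation recalled above and the fullness required by the second.
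\item Over any noetherian base, the functor $\Hom(M_1,\dots,M_n;-)$ is represented by a 1-motive, and 1-motives form a symmetric monoidal category (Theorem~\ref{tensor}). This replaces the formula for $n\geq3$ of~\cite{B1} Theorem 3.1.4, to which we give a counterexample in~\S\ref{example}.
\end{itemize}

Our starting point is the case of homomorphisms of abelian varieties over a finitely generated field, due to Tate, Zarhin, Mori, Faltings and de Jong (Theorem~\ref{known}). The uniform bound at the characteristic appears in that case, in terms of Brauer groups, in the work of D'Addezio~\cite{DA} and Skorobogatov~\cite{Sk}. For linear morphisms of 1-motives over a field, the $\ell$-adic statement goes back to Jannsen~\cite{J}; see also Jossen~\cite{Jo} for number fields and Mohajer~\cite{Mo} for the crystalline realization. The use of Kummer theory and of the Mordell--Weil theorem to pass from pure to mixed motives comes from this linear case. The statement over $\CC$ extends a theorem of Grothendieck on abelian schemes~\cite{G}; 1-motives and variations are also compared in~\cite{B4}.

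The interpretation of biextensions by derived tensor products is due to Grothendieck~\cite{SGA7} and, for 1-motives, to Bertolin~\cite{B3}. Over a perfect field and up to isogeny, biextensions are compared with Voevodsky's motives in~\cite{BM}. In the same setting Barbieri-Viale and Kahn construct a tensor product of 1-motives, and they ask for a direct integral definition (\cite{BK} \S7).

\section*{Notation}

The base $S$ is noetherian and, unless otherwise stated, sheaves are abelian sheaves on its big fppf site. A \textbf{lattice} is a sheaf which is \'etale locally isomorphic to some $\ZZ^r$. We write $Y(1)=Y\otimes\GG_m$ for the torus with cocharacter lattice $Y$. The tensor product of an abelian scheme and a lattice is an abelian scheme (\cite{B1} \S2.1).

A \textbf{1-motive} is a complex $M=[X\stackrel{u}{\to}G]$ in degrees $0$ and $1$, with $X$ a lattice and $G$ an extension of an abelian scheme $A$ by a torus $Y(1)$. The graded pieces of its weight filtration $\W_*$ are the \textbf{pure} 1-motives $X$, $A[-1]$, $Y(1)[-1]$, of weights $0,-1,-2$. The constituents of $M_i$ carry the index $i$. We abbreviate $M_1,\dots,M_n$ to $M_\bullet$.

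We use the following standard facts.
\begin{enumerate}
\item[(F1)] We have $\uHom(A,Y(1))=\uHom(Y(1),A)=0$ and $\uExt^1(A,Y(1))=A^*\otimes Y$, where $A^*$ is the dual abelian scheme (\cite{SGA7} Expos\'e VIII \S3).
\item[(F2)] For abelian schemes $A,B$, the sheaf $\uHom(A,B)$ is a separated unramified $S$-scheme, by Artin's representability theorem and rigidity. In particular $\Hom(A,B)$ is free of finite rank. If $S$ is normal and integral, this group can be computed at the generic point (\cite{FC} I 2.7).
\item[(F3)] For bounded complexes $K,K'$ with finite increasing filtrations, $K\ot K'$ and $\RHom(K,K')$ are filtered, both operations commute with $\Gr$, and $\Hom_{\DF(S)}(K,K')=\h^0(\W_0\RHom(K,K'))$ (\cite{I} Chapter V).
\end{enumerate}

If $E$ is an abelian group or a semi-abelian scheme, ${}_mE$ is the kernel of $m$. For a lattice regarded as a pure 1-motive, ${}_mX$ means $X/m$. An $\ell$-primary torsion group $E$ is \textbf{cofinitely generated} if ${}_\ell E$ is finite. It is then the sum of a finite group and of finitely many copies of $\QQ_\ell/\ZZ_\ell$, and so are its subquotients.

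\section{Multilinear morphisms and biextensions}

\subsection{The group of multilinear morphisms}

\begin{defn}
A \textbf{multilinear morphism} from $M_1\times\dots\times M_n$ to $M$ is a morphism in $\DF(S)$ from $N=M_1\ot\cdots\ot M_n$ to $M$.
\end{defn}

Multilinear morphisms can be composed and pulled back, and their variables can be permuted. Let $X^{(i)}$, resp. $X^{(ij)}$, be the tensor product of the $X_k$ with $k\neq i$, resp. $k\neq i,j$, and put
\[\XX=\bigotimes_iX_i,\quad\bA=\bigoplus_iX^{(i)}\otimes A_i,\quad\YY=\bigoplus_iX^{(i)}\otimes Y_i,\quad A_{ij}=X^{(ij)}\otimes A_i.\]
The weights of $N$ are $\leq0$, and $\Gr_0N=\XX$, $\Gr_{-1}N=\bA[-1]$,
\begin{equation}\label{grN}
\Gr_{-2}N=\YY(1)[-1]\oplus\bigoplus_{i<j}(A_{ij}\ot A_j)[-2].
\end{equation}
Put $C=\W_0\RHom(N,M)$, so that $\Hom(M_\bullet;M)=\h^0(C)$. By (F3), the only graded pieces of $C$ are
\begin{align}
\Gr_{-2}C&=\RHom(\XX,Y(1))[-1],\notag\\
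\Gr_{-1}C&=\RHom(\XX,A)[-1]\oplus\RHom(\bA,Y(1)),\notag\\
\Gr_0C&=\RHom(\XX,X)\oplus\RHom(\bA,A)\oplus\RHom(\YY(1),Y(1))\label{grC}\\
&\qquad\oplus\bigoplus_{i<j}\RHom\big(A_{ij},\mathrm{R}\uHom(A_j,Y(1))[1]\big).\notag
\end{align}

\begin{lem}\label{structure}
The group $\h^0(\Gr_0C)$ is free of finite rank, and there are exact sequences
\begin{gather}
0\to\Hom(M_\bullet;M)\to\h^0(\Gr_0C)\to\h^1(\W_{-1}C)\to\h^1(C)\to\h^1(\Gr_0C),\label{five}\\
0\to(\XX^\vee\otimes Y(1))(S)\to\h^1(\W_{-1}C)\to(\XX^\vee\otimes A)(S)\oplus(\bA^*\otimes Y)(S).\label{negative}
\end{gather}
In particular $\Hom(M_\bullet;M)$ is free of finite rank.
\end{lem}

\begin{proof}
By (F1), the complexes $\Gr_{-2}C$ and $\Gr_{-1}C$ have no cohomology in degrees $\leq0$, and their groups $\h^1$ are the outer terms of~(\ref{negative}). This gives both sequences. By (F1) again,
\[\h^0(\Gr_0C)=\Hom(\XX,X)\oplus\Hom(\bA,A)\oplus\Hom(\YY,Y)\oplus\bigoplus_{i<j}\Hom(A_{ij},A_j^*\otimes Y),\]
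which is free of finite rank by (F2).
\end{proof}

\subsection{Reduction modulo $m$}

The graded pieces of $M\ot\ZZ/m$ are the sheaves $X/m$, ${}_mA$ and ${}_mY(1)$, placed in degree $0$. They are flat over $\ZZ/m$, because $X$ is locally free and $A$, $Y(1)$ are divisible. So $M\ot\ZZ/m$ is the filtered finite locally free group scheme
\[{}_mM=\{(x,g)\in X\times G\mid u(x)=mg\}\big/\{(mx,u(x))\},\]
and $N\ot\ZZ/m$ is the filtered sheaf $\bigotimes_i{}_mM_i$, with associated graded $\bigotimes_i\Gr({}_mM_i)$. We put $\rho_m(f)=f\ot\ZZ/m$ and $\rho_{\ell^\infty}=\varprojlim_r\rho_{\ell^r}$. These maps commute with composition and base change.

By adjunction, $\Hom_{\DF(S)}(N,M\ot\ZZ/m)$ is the group $\Hom_\W({}_mM_\bullet;{}_mM)$ of those morphisms $\bigotimes_i{}_mM_i\to{}_mM$ which respect $\W_*$. The triangle defined by multiplication by $m$ on $M$ therefore gives an exact sequence
\begin{equation}\label{kummer}
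0\to\Hom(M_\bullet;M)\otimes\ZZ/m\stackrel{\rho_m}{\longrightarrow}\Hom_\W({}_mM_\bullet;{}_mM)\to{}_m\h^1(C)\to0.
\end{equation}
In particular \emph{$\rho_m$ is always injective}.

\subsection{Comparison with biextensions}

A biextension of $(M_1,M_2)$ by $M$ is a quadruple $(\cB,\Psi_1,\Psi_2,\lambda)$. Here $\cB$ is a biextension of $(G_1,G_2)$ by $G$, the sections $\Psi_1$ and $\Psi_2$ trivialize its pull-backs to $(X_1,G_2)$ and $(G_1,X_2)$, and $\lambda:X_1\otimes X_2\to X$ satisfies
\[\Psi_1-\Psi_2=u\circ\lambda\quad\text{on }X_1\times X_2.\]
This is~\cite{B1} Definition 1.1.1, with the compatibility condition in the form in which it is used in the proof of~\cite{B1} Lemma 4.1.2. We recall from~\cite{B2} Theorem 2.5.2 that every such $\cB$ is obtained by pull-back and push-out from a biextension of $(A_1,A_2)$ by $Y(1)$.

\begin{prop}\label{comparison}
The group $\Hom(M_1;M)$ is the group of morphisms of 1-motives, and $\Hom(M_1,M_2;M)\cong\Biext^1(M_1,M_2;M)$. Under this isomorphism, $\rho_m$ sends a biextension to the pairing of~\cite{B1} Proposition 4.2.1:
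\begin{equation}\label{pairing}
\big((x_1,g_1),(x_2,g_2)\big)\longmapsto\big(\lambda(x_1,x_2),\Psi_1(x_1,g_2)-\Psi_2(g_1,x_2)\big),
\end{equation}
the difference being taken in $\cB_{mg_1,g_2}\cong\cB_{g_1,g_2}^{\otimes m}\cong\cB_{g_1,mg_2}$.
\end{prop}

\begin{proof}
\textbf{Step 1: a resolution of $M$.} Choose an injective resolution $Y(1)\to I^\bullet$, and let $J$ be the push-out of $G$ along $Y(1)\to I^0$. Then $M$ is filtered quasi-isomorphic to
\[M'=[X\to J\to I^1\to I^2\to\cdots],\]
with graded pieces $X$, $A[-1]$, $I^\bullet[-1]$. Let $K$ be a bounded filtered complex such that $K/\W_{-1}$ lies in degrees $\leq0$ and $K/\W_{-2}$ in degrees $\leq1$. We claim that $\Hom_{\DF(S)}(K,M)$ is the group of filtered chain maps $K\to M'$ modulo filtered homotopy.

Indeed $J\cong I^0\oplus A$. So the complex of filtered maps from $K$ to $M'$ is a successive extension of the complexes $\Hom^\bullet(K/\W_{w-1},\Gr_wM')$, for $w=0,-1,-2$. It suffices to see that the cone of the map from each of these to the corresponding $\RHom$ has no cohomology in degrees $\leq0$. For $w=-2$ the cone is acyclic. In the two other cases, after a shift, the source $K'$ lies in degrees $\leq0$ and the target is a sheaf $F$. If $F\to I_F^\bullet$ is an injective resolution, the cone is quasi-isomorphic to $\Hom^\bullet(K',I_F^\bullet/F)$. This complex lies in degrees $\geq0$, and its $\h^0$ is $\Hom(\h^0(K'),\h^0(I_F^\bullet/F))=0$. The claim follows.

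For $K=M_1$, the chain maps are the morphisms of 1-motives, they are filtered by (F1), and there are no homotopies. This proves the first assertion.

\textbf{Step 2: from morphisms to biextensions.} Put $P_i=\ZZ[Y_i(1)]\oplus\ZZ[G_i]$, let $K_i$ be the kernel of the natural map $P_i\to G_i$, and put $R_i=X_i\times_{G_i}P_i$. The complex $[R_i\stackrel{d}{\to}P_i]$, with
\[\W_{-1}=[K_i\to P_i],\qquad\W_{-2}=\big[K_i\cap\ZZ[Y_i(1)]\to\ZZ[Y_i(1)]\big],\]
is a filtered resolution of $M_i$ whose graded terms are torsion-free, hence flat. Step 1 applies to the tensor product of these two resolutions. A chain map from it to $M'$ has components $\lambda$, $(a,-b)$, $e$, where
\[\lambda:R_1\otimes R_2\to X,\quad a:R_1\otimes P_2\to J,\quad b:P_1\otimes R_2\to J,\quad e:P_1\otimes P_2\to J/G\]
satisfy
\begin{gather*}
a(r_1,p_2)\bmod G=e(dr_1,p_2),\qquad b(p_1,r_2)\bmod G=e(p_1,dr_2),\\
a(r_1,dr_2)-b(dr_1,r_2)=u\lambda(r_1,r_2).
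\end{gather*}
Suppose that the map is filtered. Then $\lambda$ factors through $X_1\otimes X_2$. The triples $(p_1,p_2,j)$ with $j\in J$ lifting $e(p_1,p_2)$ form a biextension of $(P_1,P_2)$ by $G$. We divide it by the relations
\[(p_1,p_2,j)\sim(p_1+k_1,p_2,j+a(k_1,p_2))\sim(p_1,p_2+k_2,j+b(p_1,k_2)),\]
where $k_i\in K_i$. The maps $a$ and $b$ agree on $K_1\times R_2$ and on $R_1\times K_2$. Hence the quotient is a biextension $\cB$ of $(G_1,G_2)$ by $G$, and $a,b$ descend to trivializations $\Psi_1,\Psi_2$ with difference $u\lambda$. A filtered homotopy is given by a map $h:P_1\otimes P_2\to J$, and $j\mapsto j+h(p_1,p_2)$ is an isomorphism between the corresponding quadruples. Sums go to Baer sums. So we have a homomorphism $\Hom(M_1,M_2;M)\to\Biext^1(M_1,M_2;M)$.

A section of ${}_mM_i$ lifts locally to a pair $(r_i,p_i)$ with $dr_i=mp_i$. Since $d(r_1\otimes r_2)=m(p_1\otimes r_2+r_1\otimes p_2)$, the value of $\rho_m$ on two such sections is $(\lambda(r_1,r_2),a(r_1,p_2)-b(p_1,r_2))$. This is~(\ref{pairing}). Consequently a morphism with trivial biextension is killed by every $\rho_m$. By~(\ref{kummer}) it is divisible by every $m$, and so it is zero by Lemma~\ref{structure}.

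\textbf{Step 3: surjectivity.} Let $(\cB,\Psi_1,\Psi_2,\lambda)$ be given, with $\cB$ coming from a biextension $\cB^0$ of $(A_1,A_2)$ by $Y(1)$. Pull $\cB^0$ back to $(\ZZ[G_1],\ZZ[G_2])$ and push it out to $I^0$. The result is trivial, since $\Ext^1(\ZZ[G_1]\otimes\ZZ[G_2],I^0)=0$ (\cite{SGA7} Expos\'e VII 3.6.5). A trivialization induces a $G$-equivariant map $\tau$ from the pull-back of $\cB$ to $P_1\times P_2$ into $J$, additive for both laws. Put $e=\tau\bmod G$, $a=\tau\Psi_1$ and $b=\tau\Psi_2$. Together with $\lambda$ they form a chain map, which gives back the quadruple by the construction of Step 2.

It remains to check that this map is filtered. The map $e$ depends only on the components of its arguments in $\ZZ[G_1]$ and $\ZZ[G_2]$. So does the restriction of $a$ to $K_1\otimes P_2$, because $\Psi_1$ is the unit section there. Hence $e$ and $a$ vanish on $\W_{-3}$. The map $a\bmod I^0$ comes from a bilinear map $X_1\times G_2\to A$, which kills $X_1\times Y_2(1)$ by (F1). Hence $a(\W_{-2})\subset I^0$. The same arguments apply to $b$.
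\end{proof}

\section{The tensor product of 1-motives}

\subsection{Representability}

\begin{thm}\label{tensor}
For 1-motives $M_1,\dots,M_k$ over $S$, there are a 1-motive $M_1\boxtimes\dots\boxtimes M_k$ and a multilinear morphism $\eta$ from $M_1\times\dots\times M_k$ to it such that, for all $n\geq k$ and all 1-motives $M_{k+1},\dots,M_n,M$, composition with $\eta$ is a bijection
\[\Hom(M_1\boxtimes\dots\boxtimes M_k,M_{k+1},\dots,M_n;M)\cong\Hom(M_1,\dots,M_n;M).\]
The product $\boxtimes$ makes 1-motives over $S$ a symmetric monoidal category with unit $[\ZZ\to0]$, and for $n\geq2$
\[\Hom(M_1,\dots,M_n;M)\cong\Biext^1(M_1\boxtimes\dots\boxtimes M_{n-1},M_n;M).\]
\end{thm}

\begin{proof}
We may suppose $S$ connected. Put $N=M_1\ot\cdots\ot M_k$.

\textbf{Step 1: the torus.} Let $H=\uHom(A_i,A_j^*)$. By (F2), a section of $H$ over a connected scheme vanishes everywhere or nowhere. So the image of a lattice in $H$ is a lattice. The sublattices of $H$ thus form a directed family, and an inclusion between two of them is an equality as soon as it is one at a geometric point. The geometric fibres of $H$ are finitely generated, so $H$ has a largest sublattice $D$. Functorially in the lattice $Y$, we get
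\[\Hom\big((A_i\ot A_j)[-2],Y(1)[-1]\big)=\Hom(Y^\vee,H)=\Hom(Y^\vee,D)=\Hom(D^\vee(1),Y(1)).\]
Hence $(A_i\ot A_j)[-2]$ has a universal morphism to a pure 1-motive of weight $-2$. By adjunction, a universal morphism remains universal after tensoring with a lattice. In view of~(\ref{grN}), there is a universal morphism $\beta:\Gr_{-2}N\to Y'(1)[-1]$.

\textbf{Step 2: the 1-motive.} Let $\overline N$ be the cone in $\DF(S)$ of
\[(\mathrm{incl},-\beta):\Gr_{-2}N\longrightarrow(N/\W_{-3}N)\oplus Y'(1)[-1],\]
and let $\eta:N\to\overline N$ be the natural map. The graded pieces of $\overline N$ are $\XX$, $\bA[-1]$, $Y'(1)[-1]$, and those of $\eta$ in these weights are $\mathrm{id},\mathrm{id},\beta$. The object $\W_{-1}\overline N$ is determined by a class in $\Ext^1(\bA,Y'(1))$, so it is $G'[-1]$ for an extension $G'$ of $\bA$ by $Y'(1)$. Then $\overline N$ is determined by an element of $\Hom(\XX,G')$. So it is isomorphic to a 1-motive, which we call $M_1\boxtimes\dots\boxtimes M_k$.

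\textbf{Step 3: the universal property.} Let $N'=M_{k+1}\ot\cdots\ot M_n$. The morphism $\eta\otimes\mathrm{id}:N\ot N'\to\overline N\ot N'$ is an isomorphism on $\Gr_0$ and $\Gr_{-1}$. On $\Gr_{-2}$ it is the direct sum of an isomorphism and of the universal morphism $\beta\otimes\Gr_0N'$. It therefore induces isomorphisms on the terms $\h^0(\Gr_0C)$ and $\h^1(\W_{-1}C)$ of~(\ref{five}), and the bijection follows. The symmetric monoidal structure is a formal consequence of these bijections (cf.~\cite{H}), and the last formula follows from Proposition~\ref{comparison}.
\end{proof}

\subsection{An example with three factors}\label{example}

Over $\CC$, let $M(q_1,\dots,q_k)$ be the 1-motive $[\ZZ\to\GG_m^k]$ with $1\mapsto(q_1,\dots,q_k)$. It is the quotient of the ordinary tensor product of the complexes $M(q_i)$ by its terms of degree $\geq2$. The resulting map from the derived tensor product is an isomorphism on $\Gr_w$ for $w\geq-2$. Hence
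\[M(q_1)\boxtimes\dots\boxtimes M(q_k)=M(q_1,\dots,q_k).\]
A multilinear morphism to $M(q)$ is therefore a solution in integers of $q^\lambda=\prod q_i^{a_i}$. We get $\Hom(M(2),M(3),M(5);M(30))=\ZZ$, while the three groups of bilinear morphisms obtained by omitting one factor are zero. So the trilinear morphisms are not, even up to isogeny, a sum of the groups $\Biext^1(M_i,M_j;X_k^\vee\otimes M)$, as stated in~\cite{B1} Theorem 3.1.4. By Theorem~\ref{charzero}, the same holds for any definition that agrees with the Hodge realization.

\section{Pure motives over an arithmetic scheme}

From now until the end of \S\ref{tate}, the scheme $S$ is arithmetic.

\subsection{Morphisms between different weights}

At the characteristic, a morphism of finite group schemes over a function field need not specialize at a given point. The next lemma shows that a fixed multiple does, whatever the level.

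\begin{lem}\label{rigidity}
Let $R$ be a normal noetherian local domain of characteristic $p$, with fraction field $K$ and residue field $\kappa$. Let $H_1,\dots,H_n,H$ be $p$-divisible groups over $R$ with constant Newton polygons. There is a power $c$ of $p$ such that, for every $r$ and every multilinear morphism $\phi:\prod_i{}_{p^r}H_i\to{}_{p^r}H$ over $K$,
\begin{enumerate}
\item $c\phi$ extends over $R$;
\item if this extension vanishes over $\kappa$, then $c^2\phi=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R'$ be the perfect closure of a strict henselization of $R$, and let $K'$ be its fraction field. Since $R$ is normal, $K\cap R'=R$. By Oort and Zink (\cite{OZ} Corollary 3.2), a $p$-divisible group over $R$ with constant Newton polygon becomes isogenous over $R'$ to a group defined over $\overline\FF_p$. By the Dieudonn\'e--Manin classification, we can take the latter to be a product of groups over $\FF_p$ on each of which the Frobenius satisfies $F^s=p^a$, with $0\leq a\leq s$. We use the same $s$ for all factors and put $q=p^s$. So we have constant groups $H_i^0$ and isogenies $\alpha_i:H_i^0\to H_i$, $\beta_i:H_i\to H_i^0$ over $R'$, and likewise $H^0,\alpha,\beta$, with all the composites equal to the same power $p^e$.

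Put $\phi^0=\beta\circ\phi\circ(\alpha_i)$, a multilinear morphism over $K'$. Let $\psi$ be its component for a choice of one factor in each group. On such morphisms, base change by the $q$-th power map of $K'$ defines an additive bijection $\sigma$, whose fixed points are the morphisms defined over $\FF_q$. Since $\psi$ is multilinear and commutes with the relative Frobenius, we have
\[p^b\sigma(\psi)=p^a\psi,\]
where $a$ is the exponent of the target factor and $b$ is the sum of those of the source factors. Recall that $p^r\psi=0$. If $a\neq b$, iterating the equality gives $p^{\min(a,b)}\psi=0$. If $a=b$, then $p^a\psi$ is fixed by $\sigma$. Hence $\theta=p^s\phi^0$ is defined over $\FF_q$.

Take $c=p^{s+(n+1)e}$. Then $c\phi=\alpha\circ\theta\circ(\beta_i)$ extends over $R'$. The matrix of its comorphism has entries in $K\cap R'=R$, which proves (1). If the extension vanishes over $\kappa$, we compose it with $\beta$ and the $\alpha_i$ and find that $p^{(n+1)e}\theta$ vanishes over the residue field of $R'$. Being defined over $\FF_q$, this morphism is zero. This proves (2).
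\end{proof}

\begin{prop}\label{weights}
Let $P_1,\dots,P_n,P$ be pure 1-motives over $S$ of weights $w_1,\dots,w_n,w$, with $\sum w_i\neq w$. There is an integer $c\geq1$ which kills $\Hom({}_mP_\bullet;{}_mP)$ for every $m\geq1$.
\end{prop}

\begin{proof}
It is enough to find one integer which works for all prime powers $m=\ell^r$.

\textbf{Step 1: $S=\spec\FF_q$.} The Frobenius endomorphism $F$ of ${}_mP_i$ is killed by a monic polynomial $\chi_i\in\ZZ[t]$, independent of $m$, whose complex roots have absolute value $q^{-w_i/2}$. For abelian varieties this is Weil's theorem; for lattices and tori split over $\FF_{q^e}$, take $t^e-1$ and $t^e-q^e$. Let $\chi$ be such a polynomial for $P$. Every morphism $\phi$ over $\FF_q$ satisfies $\phi(Fx_1,\dots,Fx_n)=F\phi(x_1,\dots,x_n)$. So our group is a module over
\[\ZZ[t_1,\dots,t_n]\big/\big(\chi_1(t_1),\dots,\chi_n(t_n),\chi(t_1\cdots t_n)\big).\]
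This ring is finite over $\ZZ$ and has no complex point. Hence it is killed by a positive integer.

\textbf{Step 2: $S=\spec K$, with $K$ finitely generated.} Extend the motives over a normal integral scheme $U$ of finite type over $\ZZ$ with function field $K$. If $x$ is a closed point of residue characteristic different from $\ell$, the group schemes are finite \'etale over $\cO_{U,x}$. Our group then embeds by specialization in the corresponding group over $\kappa(x)$, to which Step 1 applies. In characteristic $0$, two points of different residue characteristics cover all $\ell$.

In characteristic $p$, one point covers all $\ell\neq p$. We choose it in a dense open set on which the Newton polygons of the $p$-divisible groups of the motives are constant. Let $c_x$ be given by Step 1 and $c$ by Lemma~\ref{rigidity} for $\cO_{U,x}$. For $m=p^r$, the extension of $cc_x\phi$ vanishes over $\kappa(x)$. So $c^2c_x\phi=0$.

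\textbf{Step 3: the general case.} By primary decomposition, there is an integer $k$ such that a local section of $\cO_S$ is zero as soon as it vanishes in $\cO_{S,x}/\mathfrak m_x^k$ for all associated points $x$ of its domain. There are finitely many associated points, and our group schemes are finite locally free. So it suffices to find a bound over each of these artinian rings.

Let $K$ be the residue field of such a ring. It is finitely generated, and by Step 2 we may suppose that $\phi$ vanishes over $K$. If $\ell\neq\mathrm{char}\,K$, or if $P$ is a lattice, the target is \'etale and $\phi=0$. Otherwise $P=G[-1]$ with $G$ smooth, and $\phi$ lies in the kernel of $G(V)\to G(V_K)$, where $V=\prod_i{}_mP_i$. As in Drinfeld's rigidity lemma, this kernel is a successive extension of at most $k$ vector spaces over $K$. So it is killed by $(\mathrm{char}\,K)^k$.
\end{proof}

\subsection{Good primes and groups of sections}

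\begin{lem}\label{good}
If $S_\QQ$ is reduced, all primes are good. If $S$ is of finite type over $\ZZ$, all but finitely many primes are good.
\end{lem}

\begin{proof}
In the first case $\cN$ is killed by a positive integer, so $\cN\otimes\ZZ_\ell$ is supported in characteristic $\ell$. In the second case we may suppose $S$ affine. By generic freeness, $\cN(S)[1/d]$ is a free $\ZZ[1/d]$-module for some $d\geq1$. For $\ell\nmid d$, the module $\cN(S)\otimes\ZZ_\ell$ is then free over $\ZZ_\ell$. If $\xi$ is one of its associated primes, it contains a copy of the ring $(\cO(S)\otimes\ZZ_\ell)/\xi$. So $\ell$ is not invertible in this ring.
\end{proof}

\begin{defn}
An abelian group $E$ is \textbf{bounded} if the subgroup of its elements killed by some good integer has finite exponent. It is \textbf{tame} if $E/\Gamma$ is bounded for every finitely generated subgroup $\Gamma$.
\end{defn}

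Goodness always refers to the fixed scheme $S$. Both properties pass to subgroups and to extensions. Finitely generated groups, free abelian groups and groups of finite exponent are tame.

Put $\cN_j=\cN\cap\mathrm{Ann}(\cN^j)$, and let $S_j$ be the subscheme defined by this ideal. Then $S_0=S$, and $S_j=S_{\mathrm{red}}$ for large $j$. The ideal $\cI_j=\cN_j/\cN_{j-1}$ of $S_j$ in $S_{j-1}$ is killed by $\cN$, so it has square zero. Multiplication by local generators of $\cN^{j-1}$ embeds $\cI_j$ locally in a finite sum of copies of $\cN$. This last property is the reason for using annihilators rather than powers of $\cN$.

\begin{lem}\label{coherent}
For every vector bundle $\cV$ on $S$ and every $j\geq1$, the group $E=\h^0(S,\cV\otimes\cI_j)$ is tame.
\end{lem}

\begin{proof}
Over a field of characteristic $p$, the group $E$ is killed by $p$. Over a field of characteristic $0$, either $\cN=0$ or no prime is good. So let $S$ be of finite type over $\ZZ$. Put $\cF=\cV\otimes\cI_j$, and let $\Gamma\subset E$ be finitely generated. By generic freeness on a finite affine cover, $E[1/d]$ embeds in a free $\ZZ[1/d]$-module for some $d$. Hence the torsion of $E/\Gamma$ of order prime to $d$ is finite. It remains to bound the $\ell$-primary torsion subgroup $Q$ of $E/\Gamma$ for a single good prime $\ell$.

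The associated points of $\cF\otimes\ZZ_\ell$ are among those of $\cN\otimes\ZZ_\ell$. Choose a specialization of characteristic $\ell$ of each of them. By flat base change, $E\otimes\ZZ_\ell$ is the group of sections of $\cF\otimes\ZZ_\ell$, so it embeds in the sum of the stalks at the chosen points. By Krull's intersection theorem it is $\ell$-adically separated. Its subgroup $\Gamma\otimes\ZZ_\ell$ is compact, hence closed. Therefore $(E/\Gamma)\otimes\ZZ_\ell$ is separated too, and its subgroup $Q$ contains no copy of $\QQ_\ell/\ZZ_\ell$.

The $\ZZ$-torsion subsheaf of $\cF$ is coherent, so the torsion of $E$ is killed by some $e\geq1$. Modulo the image of this torsion, $Q$ embeds in $\Gamma\otimes\QQ_\ell/\ZZ_\ell$. Thus $eQ$ is cofinitely generated, and so it is finite.
\end{proof}

\begin{prop}\label{sections}
If $G$ is a torus or an abelian scheme over $S$, the group $G(S)$ is tame.
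\end{prop}

\begin{proof}
The kernel of $G(S_{j-1})\to G(S_j)$ is $\h^0(S,\li G\otimes\cI_j)$, and $G(S_{\mathrm{red}})$ embeds in the product of the groups $G(K)$ at the generic points. By Lemma~\ref{coherent}, it suffices to treat $G(K)$ for a finitely generated field $K$. For an abelian variety this group is finitely generated, by the Mordell--Weil--N\'eron theorem. For a torus, a finite extension of $K$ reduces us to $K^\times$. Let $R$ be a normal finitely generated ring with fraction field $K$. Then $R^\times$ is finitely generated by the unit theorem, and $K^\times/R^\times$ embeds in the free group of divisors. For both finiteness theorems see~\cite{L} Chapters 2 and 6.
\end{proof}

\subsection{Extensions between motives of the same weight}

We use the following known results.

\begin{thm}[Tate, Zarhin, Mori, Faltings, de Jong]\label{known}
Let $A,B$ be abelian varieties over a finitely generated field $K$.
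\begin{enumerate}
\item For every prime $\ell$, $\Hom(A,B)\otimes\ZZ_\ell$ is the group of homomorphisms between the $\ell$-divisible groups of $A$ and $B$.
\item For all but finitely many $\ell$, $\Hom(A,B)\otimes\ZZ/\ell=\Hom({}_\ell A,{}_\ell B)$.
\end{enumerate}
\end{thm}

In characteristic $0$, see~\cite{FW} Chapter VI \S3 and~\cite{SZ} \S3. In characteristic $p$, see~\cite{Z} Theorem 1.2 and Corollary 2.7, and~\cite{dJ} Theorem 2.6 for $\ell=p$.

\begin{prop}\label{abelian}
For abelian schemes $A,B$ over $S$, the group $\Ext^1_S(A,B)$ is bounded.
\end{prop}

\begin{proof}
Over any base, multiplication by $m$ on $A$ gives an exact sequence
\begin{equation}\label{kummerA}
0\to\Hom(A,B)\otimes\ZZ/m\to\Hom({}_mA,{}_mB)\to{}_m\Ext^1(A,B)\to0.
\end{equation}
In the first two steps we show that the whole torsion subgroup of $\Ext^1(A,B)$ has finite exponent.

\textbf{Step 1: a finitely generated field $K$.} Let $Q_\ell$ be the $\ell$-primary torsion of $\Ext^1_K(A,B)$. By~(\ref{kummerA}) and Theorem~\ref{known}, it is zero for almost all $\ell$, and it never contains $\QQ_\ell/\ZZ_\ell$. So it suffices to show that some non-zero multiple of $Q_\ell$ is cofinitely generated. This is clear if $\ell\neq\mathrm{char}\,K$.

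For $\ell=p=\mathrm{char}\,K$ (compare~\cite{Sk} Theorem 2.1), the group $Q_p$ is a quotient of $\Lambda(K)=\varinjlim_r\Hom_K({}_{p^r}A,B)$, where the transition maps are induced by $p:{}_{p^{r+1}}A\to{}_{p^r}A$. Choose a closed point of a normal model of $K$ near which $A$ and $B$ have good reduction and constant Newton polygons, and let $\kappa$ be its finite residue field. By Lemma~\ref{rigidity}, $\phi\mapsto(c\phi)_\kappa$ is a homomorphism $\Lambda(K)\to\Lambda(\kappa)$ with kernel killed by $c^2$. The group ${}_p\Lambda(\kappa)=\Hom_\kappa({}_pA,{}_pB)$ is finite. Hence $c^2\Lambda(K)$ and $c^2Q_p$ are cofinitely generated.

\textbf{Step 2: a reduced arithmetic scheme $S$.} The normalization $S'\to S$ is finite. Put $S''=S'\times_SS'$, and let
\[\delta:\Hom_{S'}(A,B)\longrightarrow\Hom_{S''}(A,B)\]
be the difference of the two pull-backs. We claim that $\ker\delta=\Hom_S(A,B)$. An element of $\ker\delta$ is an $S$-morphism $S'\to\uHom(A,B)$. By (F2) its image $Z$, with the reduced structure, is a closed subscheme which is finite and unramified over $S$. Two geometric points of $Z$ over the same point of $S$ come from a point of $S''$, so they are equal. Thus $Z\to S$ is a closed immersion. It is surjective and $S$ is reduced, so it is an isomorphism. This proves the claim.

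Let $c_1$ be a common bound given by Step 1 at the generic points of $S$, and let $c_2\geq1$ kill the torsion of the finitely generated group $\mathrm{coker}\,\delta$. Take $\phi:{}_mA\to{}_mB$ over $S$. By (F2), there is $f\in\Hom_{S'}(A,B)$ which induces $c_1\phi$ at the generic points, and hence over $S'$. Since $\phi$ is defined over $S$, the homomorphism $\delta f$ kills ${}_mA$. So $\delta f=mg$ for some $g$, and $c_2g=\delta f'$ for some $f'$. By the claim, $c_2f-mf'$ is defined over $S$. It induces $c_1c_2\phi$ over $S'$, and therefore over $S$. By~(\ref{kummerA}), $c_1c_2$ kills the torsion of $\Ext^1_S(A,B)$.

\textbf{Step 3: nilpotents.} It remains to show that the kernel of
\begin{equation}\label{restriction}
\Ext^1_{S_{j-1}}(A,B)\longrightarrow\Ext^1_{S_j}(A,B)
\end{equation}
is bounded. Write $A,B$ for the abelian schemes over $S_{j-1}$ and $\overline A,\overline B$ for their restrictions to $S_j$. Let $\pi:A\to S_{j-1}$ be the projection, and put $\cF=\li B\otimes\cI_j$. We denote by $\widetilde\h^i$ the kernel of the restriction of \'etale cohomology to the zero section; it is a functorial direct summand.

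An extension of $A$ by $B$ is a $B$-torsor over $A$, and this gives a homomorphism $\Ext^1(A,B)\to\widetilde\h^1(A,B)$. It is injective. Indeed, if the torsor has a section $s$, which we normalize by $s(0)=0$, then $s(a+a')-s(a)-s(a')$ is a morphism $A\times A\to B$ which vanishes on both axes, and so it is zero by rigidity.

Since $A$ and $B$ are smooth, there is an exact sequence $0\to\pi^*\cF\to B\to\overline B\to0$ on the small \'etale site of $A$. Morphisms of abelian schemes which preserve zero are homomorphisms, so we get an exact sequence
\[\Hom(\overline A,\overline B)\to\widetilde\h^1(A,\pi^*\cF)\to\widetilde\h^1(A,B)\to\widetilde\h^1(\overline A,\overline B).\]
We have $\pi_*\pi^*\cF=\cF$ and $\mathrm R^1\pi_*\pi^*\cF=\li A^*\otimes\cF$. Hence the second term is $\h^0(S,\li A^*\otimes\li B\otimes\cI_j)$, which is tame by Lemma~\ref{coherent}. The kernel of~(\ref{restriction}) embeds in its quotient by a finitely generated subgroup, so it is bounded.
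\end{proof}

\begin{cor}\label{bounded}
The group $\h^1(C)$ is bounded.
\end{cor}

\begin{proof}
By~(\ref{negative}) and Proposition~\ref{sections}, the group $\h^1(\W_{-1}C)$ is tame. So its quotient by the image of $\h^0(\Gr_0C)$ is bounded. By~(\ref{five}), it remains to bound $\h^1$ of each summand of~(\ref{grC}).

For the first and third summands, ${}_m\h^1$ is the cokernel of $\h^0(S,Z)\to\h^0(S,Z/m)$, with $Z=\XX^\vee\otimes X$ and $Z=\YY^\vee\otimes Y$ respectively. We may suppose $S$ connected. Let $\Pi$ be the monodromy group, possibly infinite, of a geometric fibre $Z_s$. Choose $\gamma_1,\dots,\gamma_k\in\Pi$ whose common fixed vectors are those of $\Pi$, and put $\epsilon=(\gamma_i-1)_i:Z_s\to Z_s^k$. By the snake lemma, the cokernel of $Z_s^\Pi\to(Z_s/m)^\Pi$ embeds in the torsion of $\mathrm{coker}\,\epsilon$, which is finite.

The second summand is covered by Proposition~\ref{abelian}. For each of the remaining ones, (F1) gives an exact sequence
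\[0\to\Ext^1(A_{ij},A_j^*\otimes Y)\to\h^1\to\Hom\big(A_{ij},\uExt^2(A_j,Y(1))\big).\]
The left term is bounded by Proposition~\ref{abelian}. The right term is torsion-free, because the sheaf $A_{ij}$ is divisible.
\end{proof}

\section{Realizations of multilinear morphisms}

\subsection{The finite and $\ell$-adic realizations}\label{tate}

The next two theorems make up the Main Theorem.

\begin{thm}\label{main}
Let $M_1,\dots,M_n,M$ be 1-motives over an arithmetic scheme $S$. There is an integer $c\geq1$ such that, for every good integer $m$, the map $\rho_m$ is injective with cokernel killed by $c$. For every good prime $\ell$, the map $\rho_{\ell^\infty}$ is an isomorphism.
\end{thm}

\begin{proof}
Filter the group $\Hom({}_mM_\bullet;{}_mM)$ by the subgroups of morphisms which raise the weight by at most $w$. For $w=0$ we get $\Hom_\W({}_mM_\bullet;{}_mM)$, and for $w=2n$ the whole group. The $w$-th graded piece embeds in a finite sum of groups $\Hom({}_mP_\bullet;{}_mP)$, where $P_i$ and $P$ are graded pieces of $M_i$ and $M$, and the weight of $P$ exceeds the sum of the weights of the $P_i$ by $w$. By Proposition~\ref{weights}, the quotient of $\Hom({}_mM_\bullet;{}_mM)$ by $\Hom_\W({}_mM_\bullet;{}_mM)$ is killed by an integer independent of $m$. The first assertion now follows from~(\ref{kummer}) and Corollary~\ref{bounded}.

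We pass to the limit over $m=\ell^r$. The sources are finite, so $\rho_{\ell^\infty}$ is injective with cokernel killed by $c$. It remains to see that this cokernel has no $\ell$-torsion. The target of $\rho_{\ell^\infty}$ has none: if a system $(\phi_r)$ is killed by $\ell$, then $\phi_{r+1}$ takes its values in $\ell^r\cdot{}_{\ell^{r+1}}M$, and so $\phi_r=0$. Suppose now that $\ell\phi=\rho_{\ell^\infty}(f)$. Since $\rho_m$ is injective for $m=\ell$, we have $f=\ell f'$ for some $f'$. Then $\phi=\rho_{\ell^\infty}(f')$.
\end{proof}

\begin{thm}\label{converse}
Let $S=\spec R$ be an affine arithmetic scheme, let $\ell$ be a prime which is not good, and let $M_1=\dots=M_n=[\ZZ\to0]$. There is a 1-motive $M=[\ZZ^k\to\GG_m]$ for which $\rho_{\ell^\infty}$ is not surjective.
\end{thm}

\begin{proof}
Put $R_\ell=R\otimes\ZZ_\ell$ and $I=\cN_1(S)$, so that $I^2=0$. By hypothesis there is $y\in\cN(S)\otimes\ZZ_\ell$ whose annihilator is a prime ideal $\xi$ such that $\ell$ is invertible in $R_\ell/\xi$. Since $\xi$ contains $\cN(S)$, we have $y\in I\otimes\ZZ_\ell$. The submodule $R_\ell y$ is a $\QQ_\ell$-vector space, so $I\otimes\ZZ_\ell$ contains the line $\QQ_\ell y$.

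Choose $a_1,\dots,a_k\in I$ generating a subgroup $\Gamma$ with $y\in\Gamma\otimes\ZZ_\ell$. The intersection of $\QQ_\ell y$ with $\Gamma\otimes\ZZ_\ell$ is non-zero and finitely generated over $\ZZ_\ell$. Hence $(I/\Gamma)\otimes\ZZ_\ell$ contains $\QQ_\ell/\ZZ_\ell$. So does $I/\Gamma$, which has the same $\ell$-primary torsion.

Let $M$ be defined by the units $1+a_1,\dots,1+a_k$. Then $C=\mathrm R\Gamma(S,M)$, and $\h^1(C)$ contains the cokernel of $\h^0(S,\ZZ^k)\to R^\times$. This cokernel is the quotient of $R^\times/(1+\Gamma)\supset I/\Gamma$ by a finitely generated subgroup. So it contains $\QQ_\ell/\ZZ_\ell$, and $\varprojlim_r{}_{\ell^r}\h^1(C)\neq0$. The limit of the sequences~(\ref{kummer}) embeds this group in the cokernel of $\rho_{\ell^\infty}$.
\end{proof}

\begin{rem}\label{sharp}
(1) For $R=\ZZ[i,1/(2+i)][\varepsilon]/(\varepsilon^2)$, the Tate conjecture holds at all primes except $5$. It fails at $5$ although $5$ is not invertible in $R$.

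(2) The cokernel of $\rho_m$ need not be finite. If $E$ is a supersingular elliptic curve over $\FF_p$, then $\alpha_p$ is both a subgroup and a quotient of ${}_pE$, so ${}_pE$ has infinitely many endomorphisms over $\FF_p(t)$ (cf.~\cite{DA}).

(3) Theorem~\ref{converse} does not extend to all non-affine $S$. Take $S_{\mathrm{red}}=\mathbb P^1_\QQ$ and $\cN=\cO(-1)$, of square zero. No prime is good. But tori and abelian schemes over $\mathbb P^1_\QQ$ are geometrically constant, so the groups to which we applied Lemma~\ref{coherent} are zero, and the proof of Theorem~\ref{main} works for all $m$.
\end{rem}

\subsection{The Hodge and mixed realizations}

For a 1-motive $M$ over $\CC$, let $\T_\ZZ(M)$ be the lattice of the mixed Hodge structure $\T_\h(M)$. We have $\T_\ZZ(M)/m={}_mM(\CC)$. Over a reduced scheme $S$ of finite type over $\CC$, the fibres form a variation $\T_\h(M)$, whose local system reduces modulo $m$ to ${}_mM$ (\cite{D} \S10.1). Since $S$ is reduced, a morphism of variations is a morphism of local systems which is a morphism of mixed Hodge structures at every point.

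\begin{thm}\label{charzero}
Let $S$ be a connected reduced scheme of finite type over a field $k\subset\CC$, let $s\in S(\CC)$, and let $M_1,\dots,M_n,M$ be 1-motives over $S$. For each $f\in\Hom(M_\bullet;M)$ there is a unique map
\[f_{B,s}:\T_\ZZ(M_{1,s})\otimes\dots\otimes\T_\ZZ(M_{n,s})\longrightarrow\T_\ZZ(M_s)\]
which reduces to $\rho_m(f)_s$ for every $m$. The map $f\mapsto f_{B,s}$ is injective.
\begin{enumerate}
\item If $k$ is finitely generated and $\ell$ is any prime, its image consists of the maps $\phi$ such that $\phi\otimes\ZZ_\ell$ commutes with $\pi_1^{\text{\rm\'et}}(S,s)$.
\item If $k=\CC$, its image consists of the morphisms of mixed Hodge structures which commute with $\pi_1(S(\CC),s)$, and
\[\Hom(M_\bullet;M)\cong\Hom_{\mathcal{VMHS}(S)}\big(\T_\h(M_1)\otimes\dots\otimes\T_\h(M_n),\T_\h(M)\big).\]
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1: $S=\spec\CC$.} By~\cite{D} (10.1.3), the functor $\T_\h$ is an equivalence onto the torsion-free mixed Hodge structures with Hodge types in $\{-1,0\}^2$ and polarizable $\Gr_{-1}$. This is the case $n=1$. By~\cite{B1} Theorem 4.1.3 and Proposition 4.4.1, isomorphism classes of biextensions correspond to bilinear morphisms of mixed Hodge structures, and the latter reduce modulo $m$ to~(\ref{pairing}). With Proposition~\ref{comparison}, this is the case $n=2$.

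Let $n\geq3$. By Theorem~\ref{tensor}, every $f$ is a composite of bilinear morphisms. So $f_{B,s}$ exists and is a morphism of mixed Hodge structures. Conversely, let $\phi:H_1\otimes\dots\otimes H_n\to H$ be a morphism between the Hodge realizations, and let $H'$ be the image of
\[H_1\otimes H_2\longrightarrow\uHom(H_3\otimes\dots\otimes H_n,H).\]
As a quotient of the source, $H'$ is graded polarizable and its types $(p,q)$ satisfy $p,q\leq0$. As a substructure of the target, it is torsion-free and $p,q\geq-1$. So it is the realization of a 1-motive. Now $\phi$ is the composite of $H_1\otimes H_2\to H'$ and $H'\otimes H_3\otimes\dots\otimes H_n\to H$, and by induction it comes from a multilinear morphism.

\textbf{Step 2: injectivity and (1).} For general $S$, Step 1 applied to the fibre $f_s$ defines $f_{B,s}$. A morphism of finite \'etale $S$-schemes is determined by its fibre at $s$. So by~(\ref{kummer}), the homomorphism $f\mapsto f_{B,s}$ between free groups of finite rank is injective modulo every $m$. It is therefore injective with torsion-free cokernel.

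Let $k$ be finitely generated. Each $f_{B,s}\otimes\ZZ_\ell$ is equivariant. Conversely, if $\phi\otimes\ZZ_\ell$ is equivariant, it lies in the image of $\Hom(M_\bullet;M)\otimes\ZZ_\ell$ by Theorem~\ref{main}. The cokernel being torsion-free, $\phi$ lies in the image of $\Hom(M_\bullet;M)$.

\textbf{Step 3: (2).} The transport of $f_{B,s}$ along a path from $s$ to $t$ agrees with $f_{B,t}$ modulo every $m$, and so is equal to it. Hence $f$ defines a morphism of variations. A morphism of variations is determined by its fibre at $s$, which is an equivariant morphism $\phi$ of mixed Hodge structures. It remains to show that every such $\phi$ is of the form $f_{B,s}$.

By Step 1, $\phi$ is the realization of a composite of morphisms and biextensions of 1-motives over $\CC$. These descend to a finitely generated subfield $k_0\subset\CC$, together with $S$, $s$ and the given 1-motives over $S$. Call $S_0$ the model of $S$. Then $\phi\otimes\ZZ_\ell$ commutes with $\mathrm{Gal}(\overline k_0/k_0)$, acting through the rational point $s$. It also commutes with $\pi_1(S(\CC),s)$. The images of these two groups generate a dense subgroup of $\pi_1^{\text{\'et}}(S_0,s)$. By (1), $\phi$ comes from a multilinear morphism over $S_0$, and hence from one over $S$.
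\end{proof}

\end{document}
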